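# Support inference from noisy data: a counterexample and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** One would like to know which properties of a signal allow its support to be recovered when the additive noise is unknown. Capitao-Miniconi, Gassiat and Lehéricy state that a qualitative dependence assumption gives the rate $(\log n)^{-\kappa}$, up to a $\log\log$ factor, where $\kappa$ measures the tails of the signal. We show that this statement is false: under its hypotheses, the minimax risk can decay arbitrarily slowly. We then prove the announced rate, adaptively and with a smaller $\log\log$ factor, under a quantitative form of their geometric conditions. The proof rests on one identity in distribution and one Chebyshev polynomial, and uses no complex analysis. For compact supports, the exponent in our condition cannot be lowered.

## 1 Introduction

### 1.1 Context and aim

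Data often lie near a set of small dimension, and recovering this set is a basic task of geometric inference. We consider observations that are the sum of a signal and an independent noise. The law of the noise is unknown, but its coordinates split into two independent blocks.

The main theorem of [CGL23] bounds the risk of support estimation in this model. Our aim was to simplify its proof. The theorem turns out to be false as stated, so **we do not prove it at full strength**. We give a counterexample, and a short self-contained proof of a corrected theorem.

### 1.2 Previous works: estimation of the support with noisy data

For known Gaussian noise, [GPVW12] estimates a manifold by a level set of a deconvolution estimator, and [BKY21] estimates a convex body from directional extremes of the sample. Meister [Mei07] showed that a compactly supported density can be recovered from low frequencies alone.

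Peaked polynomials built from Chebyshev polynomials are a standard way to locate a support from moments, see [KL13, LP19, VBP19]. Our test function is of this type. We make it band-limited by replacing $x$ with $\sin(hx)/h$, in the spirit of superoscillations [Ber94].

### 1.3 Previous works: unknown noise

Identifiability is proved in [GLL22] by Hadamard factorization. The noise is eliminated there by comparing the characteristic function with the product of its marginals, and we borrow this device. Kotlarski's identity [Kot67] is an earlier result for repeated measurements.

The proof in [CGL23] combines a stability inequality taken from [GLL22, CG23], polynomial extrapolation, a special kernel and the Goldenshluger–Lepski method. The stability inequality is the step that fails. An erratum to [GLL22] exists [GLL25]. We have not been able to consult its text, and we claim no priority for observing this failure.

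### 1.4 Contribution and main results

- Under the hypotheses of [CGL23], no rate holds for any estimator (Theorem 1).
- If the support is suitably pointed in two coordinate directions, one estimator attains $(\log\log n)^{\kappa+1}/(\log n)^\kappa$ simultaneously for all $\kappa$ (Theorem 2). Every compact set is pointed in this sense after almost every rotation (Proposition 3).
- On any class where the characteristic function can be estimated as claimed in [CGL23], the same rate follows in a few lines (Proposition 2).
- For compact supports, we find how the minimax rate depends on the pointedness, up to a $\log\log$ factor (Theorem 3).

### 1.5 Organisation of the paper

Section 2 gives the setting and the counterexample, Section 3 the estimator and its risk, and Section 4 examples. Section 5 discusses what is left open. The proofs are in Appendix A.

### 1.6 Notations

We write $x=(x^{(1)},x^{(2)})\in\mathbb R^{d_1}\times\mathbb R^{d_2}=\mathbb R^D$, with $d_1,d_2\ge1$. Thus the coordinate $x_1$ is in the first block and $x_D$ in the second. The canonical basis is $(e_j)$, the Euclidean norm is $\|\cdot\|$, and $B(x,r)$ is the closed ball. A law $G$ has support $\mathcal M_G$ and characteristic function $\Phi_G$. The norm of $L^2((-\nu,\nu)^D)$ is $\|\cdot\|_{2,\nu}$. Results of [CGL23] are numbered as in its current arXiv version.

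## 2 The model and the limits of identifiability

### 2.1 Setting

We observe $n$ independent copies of $Y=X+\varepsilon$, where $X\sim G$, $\varepsilon^{(1)}$ and $\varepsilon^{(2)}$ are independent. Fix a compact set $\mathcal K$. The classes of [CGL23] are the following.

- $\mathcal Q=\mathcal Q(\nu,b,E)$, with $0<b<1$, is the set of such noise laws with $\mathbb E\|\varepsilon\|^2\le E$ and $|\Phi_{\varepsilon^{(j)}}|\ge b$ on $(-\nu,\nu)^{d_j}$ for $j=1,2$.
- $St_{\mathcal K}(a,d,r_0)$, with $d\le D$, is the set of laws with $G(B(x,r))\ge ar^d$ for all $x\in\mathcal M_G\cap\mathcal K$ and $r\le r_0$.
- $\Upsilon_{1/\kappa,S}$ is the set of entire functions with $\phi(0)=1$, $\phi(-t)=\overline{\phi(t)}$ on $\mathbb R^D$, and $|\partial^i\phi(0)|/i!\le S^{|i|}|i|^{-\kappa|i|}$ for every multi-index $i\ne0$.

Their dependence assumption is:

**(Adep)** None of the functions $\phi(z^{(1)},\cdot)$, $z^{(1)}\in\mathbb C^{d_1}$, and $\phi(\cdot,z^{(2)})$, $z^{(2)}\in\mathbb C^{d_2}$, vanishes identically.

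Call $\mathcal H$ *admissible* if its elements satisfy (Adep) and it is closed in $L^2$ of a fixed cube around $0$. Let $\mathcal L(\kappa,S,\mathcal H)$ be the set of laws with $\Phi_G\in\mathcal H\cap\Upsilon_{1/\kappa,S}$. Let $H_{\mathcal K}(M,M')$ be the Hausdorff distance between $M\cap\mathcal K$ and $M'\cap\mathcal K$.

Theorems 2 and 3 of [CGL23] assert that, for every admissible $\mathcal H$, every $A>0$ and $\kappa\in(1/2,1]$, their estimators satisfy
$$
\sup_{\substack{G\in St_{\mathcal K}(a,d,r_0)\cap\mathcal L(\kappa,S,\mathcal H)\\ Q\in\mathcal Q}}\mathbb E\,H_{\mathcal K}(\mathcal M_G,\widehat{\mathcal M})\le C\,\frac{(\log\log n)^{\kappa+1+1/A}}{(\log n)^\kappa}.\tag{1}
$$

Two minor repairs are needed at once. First, the model is identifiable only up to translation, so we take $X$ centered.

Second, $H_{\mathcal K}$ is discontinuous. Let $\mathcal K$ be the unit ball and $v$ a unit vector with $v_1v_D\neq0$. The uniform laws on $\{0,\pm v\}$ and $\{0,\pm(1+n^{-2})v\}$ cannot be told apart under Gaussian noise, yet their supports are at $H_{\mathcal K}$-distance $1$. We therefore use
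$$
\ell_{\mathcal K}(M,M')=\max\Big\{\sup_{x\in M\cap\mathcal K}d(x,M'),\ \sup_{x\in M'\cap\mathcal K}d(x,M)\Big\}\le H_{\mathcal K}(M,M').
$$

### 2.2 Assumption (Adep) gives no rate

These repairs do not save (1).

**Theorem 1.** *Let $\mathcal K$ be a neighbourhood of $0$, $a\le1/2$ and $r_0\le1$. For every positive sequence $\eta_n\to0$, there is an admissible set $\mathcal H$ of characteristic functions of centered laws such that, for all $\kappa\in(0,1]$ and all large $n$,*
$$
\inf_{\widehat{\mathcal M}}\ \sup_{\substack{G\in St_{\mathcal K}(a,d,r_0)\cap\mathcal L(\kappa,S,\mathcal H)\\ Q\in\mathcal Q}}\mathbb E\,\ell_{\mathcal K}(\mathcal M_G,\widehat{\mathcal M})\ge\frac{\eta_n}4 .
$$

The proof is in Section A.5. It uses
$$
\mathcal H=\{1\}\cup\{z\mapsto\cos(\eta_nz_1+n^{-2}z_D):n\ge1\}.
$$

**Remark 1.**

- The choice $\eta_n=1/\log\log n$ contradicts (1).
- The proof applies equally to the Wasserstein loss. For such $\mathcal K$, it thus refutes Theorem 5 of [CGL23] and implies the lower bounds of Theorems 4 and 6 there.
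- The faulty step is the first inequality in the proof of their Proposition 2. It bounds their contrast between two nearby functions from below by $\|\phi-\phi'\|_{2,\nu}^{2+o(1)}$. Take $\phi=1$ and $\phi'(t)=\cos(\eta_nt_1+n^{-2}t_D)$. The contrast is at most $\|\sin(\eta_nt_1)\sin(n^{-2}t_D)\|_{2,\nu}^2=O(n^{-4})$, whereas $\|\phi-\phi'\|_{2,\nu}$ is at least of order $\eta_n^2$.

### 2.3 Overview of the estimation procedure

A quantitative assumption is therefore necessary. Fix a nondecreasing function $\omega:[0,1]\to[0,\infty)$ with $\omega(0+)=0$.

**(Aexp)** There are $p,q\in\mathcal M_G\cap\mathcal K$ such that every $x\in\mathcal M_G$ satisfies $x_D\le p_D$, $x_1\le q_1$ and, for all $r\in[0,1]$,
$$
p_D-x_D\le r\ \Rightarrow\ \|x^{(1)}-p^{(1)}\|\le\omega(r),\qquad q_1-x_1\le r\ \Rightarrow\ \|x^{(2)}-q^{(2)}\|\le\omega(r).
$$

So when one block is nearly extreme, the other is nearly constant. This is a quantitative case of conditions (H1) and (H2) of [CGL23], with the slices taken at the edge of the support.

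The ratio
$$
R[\phi](t)=\frac{\phi(t)}{\phi(t^{(1)},0)\,\phi(0,t^{(2)})}
$$
is the same for $\Phi_Y$ and $\Phi_G$, so it can be estimated near $0$. Our estimator is the support of a law that fits it.

To see why this works, suppose that $G$ and $G'$ have the same ratio. Take independent $X,U,V\sim G$ and $X',U',V'\sim G'$. We shall see that
$$
X+(U'^{(1)},V'^{(2)})\qquad\text{and}\qquad X'+(U^{(1)},V^{(2)})
$$
have the same law, even jointly with $U_D+U'_D+V_1+V'_1$. Condition on this sum being nearly maximal. By (Aexp), the two added vectors become nearly constant, so $G'$ is nearly a translate of $G$. Conditioning on extremes is reminiscent of identification at infinity in econometrics [Cha86].

## 3 Estimation of the support

### 3.1 The estimator

Set
$$
m=\Big\lfloor\frac{\log n}{50\log\log n}\Big\rfloor,\qquad h=m^{-2},\qquad \mathcal T=\{hk:k\in\mathbb Z^D,\ \|k\|_\infty\le4m\}.
$$
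Note that $m^{10m}\le n^{1/5}$ for large $n$. Let $\mu(G)=(\mathbb E\|X\|^{4m})^{1/(4m)}$. Call $G$ *regular* if it is centered, satisfies (Aexp), has $\mu(G)<\infty$, and
$$
G(B(x,h))\ge h^{D+1}\quad\text{for all }x\in\mathcal M_G\cap\mathcal K.\tag{2}
$$

Let $\tilde\phi_n$ be the empirical characteristic function of the sample on $\mathcal T$, with real and imaginary parts rounded to the nearest multiple of $1/n$. It takes finitely many values, so every function of it is measurable.

A *candidate* is a regular law $G'$ such that $R[\Phi_{G'}]$ and $R[\tilde\phi_n]$ are defined on $\mathcal T$ and differ there by at most $n^{-1/4}$. Let $\widehat G$ be a candidate minimizing the integer $\lceil\mu(G')\rceil$, and set $\widehat{\mathcal M}=\mathcal M_{\widehat G}$. If there is no candidate, set $\widehat{\mathcal M}=\mathcal K$.

### 3.2 Upper bound and adaptation to unknown $\kappa$

Let $\mathcal G(\kappa,\omega)$ be the set of centered laws in $St_{\mathcal K}(a,d,r_0)$ that satisfy (Aexp) and $\Phi_G\in\Upsilon_{1/\kappa,S}$. Put
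$$
s_{n,\kappa}=\frac{(\log\log n)^{\kappa+1}}{(\log n)^\kappa}.
$$

**Theorem 2.** *Let $\kappa_0\in(0,1]$. There are $C$ and $n_0$ such that, for all $n\ge n_0$ and all $\kappa\in[\kappa_0,1]$,*
$$
\sup_{G\in\mathcal G(\kappa,\omega),\,Q\in\mathcal Q}\mathbb E\,\ell_{\mathcal K}(\mathcal M_G,\widehat{\mathcal M})\le C\big(s_{n,\kappa}+\omega(Cs_{n,\kappa}^2)\big).
$$
*In particular, the risk is $O(s_{n,\kappa})$ when $\omega(r)=O(\sqrt r)$.*

**Remark 2.**

- The estimator uses only $\mathcal K$ and $\omega$, so no separate adaptation step is needed.
- The factor $(\log\log n)^{1/A}$ of (1) and the restriction $\kappa>1/2$ disappear. The bound $E$ is not used.
- For $\kappa=1$, the support lies in $B(0,DS)$, by (5) below. If $\mathcal K\supset B(0,DS+1)$, the two losses agree whenever $\ell_{\mathcal K}<1$, and both are at most $\operatorname{diam}\mathcal K$. The bound then holds for the original loss $H_{\mathcal K}$.

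The proof of Theorem 2 is in Section A.3. It needs one lemma and one proposition, in which $m$, $\mu$ and $s$ satisfy
$$
m\ge144D^2,\qquad \mu\ge1,\qquad s=100(2D+3)\,\frac{\mu\log m}{m}\le1.\tag{3}
$$
For $z=(w,\tau)\in\mathbb R^D\times[0,\infty)$, let $N(z)=\|w\|^2+\tau$. Let $\mathcal P$ be the set of trigonometric polynomials
$$
\sum_{k\in\mathbb Z^{D+1},\ \|k\|_\infty\le4m}\alpha_ke^{ihk^\top z}\qquad\text{with}\qquad\sum_k|\alpha_k|\le m^{9m}.
$$

**Lemma 1.** *Under (3), there is a nonnegative $f\in\mathcal P$ such that:*

*(i) $f(z)\ge m^4h^{-5(D+1)}$ whenever $N(z)\le13h$;*

*(ii) $\mathbb E[f(Z)\mathbf 1_{N(Z)\ge s^2}]\le2$ for every random $Z$ with $\|N(Z)\|_{L^{2m}}\le50\mu^2$.*

**Proposition 1.** *Assume (3) and $\mathcal K\subset B(0,\mu)$. Let $G,G'$ be regular, with $\mu(G),\mu(G')\le\mu$. If $|R[\Phi_G]-R[\Phi_{G'}]|\le m^{-10m}$ on $\mathcal T$, then*
$$
\ell_{\mathcal K}(\mathcal M_G,\mathcal M_{G'})\le(1+\sqrt D)\big(s+8\omega(s^2)\big).
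$$

They are proved in Sections A.1 and A.2.

### 3.3 Upper bound given an estimate of the characteristic function

The argument of [CGL23] deduces the rate from an estimate of $\Phi_G$ near $0$. Whenever such an estimate is available, Lemma 1 alone gives this deduction, without (Aexp).

**Proposition 2.** *Fix $\kappa\in(0,1]$, $S$, $\nu$, $a$, $d$, $r_0$ and $\mathcal K$. For large $n$, there is a map $\phi\mapsto M(\phi)\subset\mathcal K$ with the following property. If $G\in St_{\mathcal K}(a,d,r_0)$, $\Phi_G\in\Upsilon_{1/\kappa,S}$ and $\|\phi-\Phi_G\|_{2,\nu}\le n^{-1/4}$, then $\ell_{\mathcal K}(\mathcal M_G,M(\phi))\le Cs_{n,\kappa}$.*

The proof is in Section A.4.

### 3.4 Lower bound

**Theorem 3.** *Let $\mathcal K\supset B(0,3)$, $S\ge3e$, $a\le1/(4\pi)$, $d\ge1$, $r_0\le1$, and $\omega(r)\ge2r$ on $[0,1]$. Put $k=2\lceil\log n/\log\log n\rceil$. For large $n$,*
$$
\inf_{\widehat{\mathcal M}}\ \sup_{G\in\mathcal G(1,\omega),\,Q\in\mathcal Q}\mathbb E\,\ell_{\mathcal K}(\mathcal M_G,\widehat{\mathcal M})\ge\frac1{16}\max\{k^{-1},\omega(k^{-2})\}.
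$$

The proof, in Section A.6, uses the classical method of moment matching (see for instance [WY20]).

**Remark 3.** Take $\omega(r)=Lr^\alpha$ with $L\ge2$ and $0<\alpha\le1$. By Theorems 2 and 3, the minimax rate for $\kappa=1$ is $(\log n)^{-\min(1,2\alpha)}$, up to a power of $\log\log n$. So (1) holds on these classes for $\alpha\ge1/2$ and fails for $\alpha<1/2$.

## 4 Sufficient geometrical conditions for (Aexp) to hold

Say that $M$ is *$L$-exposed* in the unit direction $u$ if some $p\in M$ satisfies
$$
\|x-p\|^2\le2L\,u^\top(p-x)\quad\text{for all }x\in M.
$$
Equivalently, $M$ lies in the ball of radius $L$ that has outer normal $u$ at $p$.

A support contained in $\mathcal K$ and $L$-exposed in the directions $e_1$ and $e_D$ satisfies (Aexp) with $\omega(r)=\sqrt{2Lr}$. Examples are balls, spheres, ellipsoids, and graphs of real bi-Lipschitz functions on a compact interval. The property is also generic.

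**Proposition 3.** *Let $M$ be nonempty and compact. For almost every rotation $O$, there is $L<\infty$ such that $OM$ is $L$-exposed in the directions $e_1$ and $e_D$.*

The proof is in Section A.7.

## 5 Discussion and further work

Theorem 2 differs from the statement of [CGL23] in three ways: the signal is centered, the loss is $\ell_{\mathcal K}$, and (Adep) is replaced by (Aexp).

The last change is a real restriction. It forces two coordinates of the signal to be bounded above, which excludes, for instance, a graph over the whole line. Such supports are covered only conditionally, by Proposition 2. We do not know the rate when the thin slices of (H1) and (H2) lie away from the edge of the support. We do not claim that Theorem 2 is optimal for $\kappa<1$, nor that the estimator is easy to compute.

## A Proofs

### A.1 Proof of Lemma 1

Let $T_m$ be the Chebyshev polynomial of degree $m$. It is bounded by $1$ on $[-1,1]$ and satisfies $T_m(\cosh x)=\cosh(mx)$. Hence $|T_m(x)|\le|2x|^m$ for $|x|\ge1$. By the recurrence $T_{j+1}=2xT_j-T_{j-1}$, the absolute values of its coefficients sum to at most $3^m$.

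Put $\Lambda=20\mu$, so that $s\le\Lambda\le m$ by (3). Define
$$
\tilde N(z)=\sum_{j=1}^D\frac{\sin^2(hw_j)}{h^2}+\frac{\sin(h\tau)}h,\qquad P=1+\frac{s^2-2\tilde N}{\Lambda^2},\qquad f=T_m(P)^2 .
$$
The Fourier coefficients of $P$ have absolute sum at most $2+2(D+1)m^4\le4Dm^4$. Those of $f$ therefore have absolute sum at most $(12Dm^4)^{2m}\le m^{9m}$. The frequencies of $f$ are at most $4mh$ in each coordinate, so $f\in\mathcal P$.

We always have $|\tilde N|\le N$. Since $\sin x\ge5x/6$ on $[0,1]$, we also have $\tilde N\ge N/2$ when $N\le m^2$.

(i) If $N\le13h$, then $N\le s^2/4$, so $P\ge1+s^2/(2\Lambda^2)\ge\cosh(s/(2\Lambda))$. Thus
$$
f\ge\tfrac14e^{ms/\Lambda}=\tfrac14m^{10D+15}\ge m^4h^{-5(D+1)}.
$$

(ii) If $s^2\le N\le\Lambda^2$, then $P\in[-1,1]$ and $f\le1$. If $N>\Lambda^2$, then $|P|\le4N/\Lambda^2$ and $f\le(8N/\Lambda^2)^{2m}$. Hence $f\le1+(N/(50\mu^2))^{2m}$ whenever $N\ge s^2$. Take expectations. ∎

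### A.2 Proof of Proposition 1

Write $\Phi,R,p,q$ for the objects attached to $G$, and $\Phi',R',p',q'$ for those of $G'$. Write $\omega$ for $\omega(s^2)$. Take independent $X,U,V\sim G$ and $X',U',V'\sim G'$, and set
$$
\xi=(U^{(1)},V^{(2)}),\quad \xi'=(U'^{(1)},V'^{(2)}),\quad c=(p^{(1)},q^{(2)}),\quad c'=(p'^{(1)},q'^{(2)}),
$$
$$
W=X+\xi',\qquad W'=X'+\xi,
$$
$$
\Delta=(p_D-U_D)+(p'_D-U'_D)+(q_1-V_1)+(q'_1-V'_1).
$$
The four terms of $\Delta$ are nonnegative, and $\|\Delta\|_{L^{2m}}\le8\mu$. We use two facts.

(a) By (Aexp), on $\{\Delta\le s^2\}$ we have $\|\xi-c\|\le2\omega$ and $\|\xi'-c'\|\le2\omega$.

(b) By (2), with probability at least $h^{4(D+1)}$, the vectors $U,U',V,V'$ are within $h$ of $p,p',q,q'$ respectively. On this event, $\Delta\le4h$ and $\|\xi'-c'\|\le2h$.

**Step 1: the identity.** We claim that
$$
|\mathbb EF(W,\Delta)-\mathbb EF(W',\Delta)|\le1\qquad\text{for all }F\in\mathcal P.\tag{4}
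$$
Let $(t,\theta)$ be a frequency allowed in $\mathcal P$, and put $y=-\theta(e_1+e_D)$. Both $t$ and $y$ are in $\mathcal T$. By independence,
$$
\begin{aligned}
\mathbb Ee^{it^\top W+i\theta\Delta}&=e^{i\theta(p_D+p'_D+q_1+q'_1)}\,\Phi(t)\,\Phi'(t^{(1)},y^{(2)})\,\Phi'(y^{(1)},t^{(2)})\,\Phi(0,y^{(2)})\,\Phi(y^{(1)},0)\\
&=\Pi\cdot R(t)\,R'(t^{(1)},y^{(2)})\,R'(y^{(1)},t^{(2)}),
\end{aligned}
$$
where
$$
\Pi=e^{i\theta(p_D+p'_D+q_1+q'_1)}\prod_{\phi\in\{\Phi,\Phi'\}}\phi(t^{(1)},0)\,\phi(0,t^{(2)})\,\phi(y^{(1)},0)\,\phi(0,y^{(2)}).
$$
The factor $\Pi$ is symmetric in $G$ and $G'$, and $|\Pi|\le1$. So the same formula holds for $(W',\Delta)$, with $R$ and $R'$ exchanged.

On $\mathcal T$, both $|\Phi-1|$ and $|\Phi'-1|$ are at most $4\sqrt D\mu/m\le1/2$. Thus $R$ and $R'$ are well defined and bounded by $4$. The two characteristic functions therefore differ by at most $48m^{-10m}$ at $(t,\theta)$. Summing against the coefficients of $F$ gives (4).

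**Step 2: the supports agree up to the shift $c'-c$.** Let $x\in\mathcal M_G\cap\mathcal K$, and put
$$
Z=(W-x-c',\Delta),\qquad Z'=(W'-x-c',\Delta).
$$
By (b) and (2), we have $N(Z)\le9h^2+4h\le13h$ with probability at least $h^{5(D+1)}$. Lemma 1(i) gives $\mathbb Ef(Z)\ge m^4$. Since $\mathcal P$ is invariant under translations, (4) gives $\mathbb Ef(Z')\ge m^4-1>2$.

By Minkowski's inequality, $\|N(Z')\|_{L^{2m}}\le(6\mu)^2+8\mu\le50\mu^2$. Lemma 1(ii) then shows that $N(Z')<s^2$ with positive probability. On this event, $\|X'+\xi-x-c'\|<s$ and (a) applies. As $X'\in\mathcal M_{G'}$ almost surely,
$$
d(x,\mathcal M_{G'})\le s+2\omega+\|c-c'\|.
$$
By symmetry, this bounds $\ell_{\mathcal K}(\mathcal M_G,\mathcal M_{G'})$.

**Step 3: the shift is small.** Let $g=f(0,\Delta)$. By (b) and Lemma 1, we have $\mathbb Eg\ge m^4=h^{-2}$ and $\mathbb E[g\mathbf 1_{\Delta\ge s^2}]\le2$.

Define a new probability by $\tilde{\mathbb E}[\,\cdot\,]=\mathbb E[\,\cdot\,g]/\mathbb Eg$. Under it, $\Delta\ge s^2$ has probability at most $2h^2$, while $X$ keeps its law and stays independent of $\xi'$. Since $X$ is centered, (a) gives, for each coordinate $j$,
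$$
|\tilde{\mathbb E}e^{ihW_j}-e^{ihc'_j}|\le|\mathbb Ee^{ihX_j}-1|+\tilde{\mathbb E}|e^{ih\xi'_j}-e^{ihc'_j}|\le\tfrac12h^2\mu^2+2h\omega+4h^2.
$$
The same bound holds for $W'_j$ and $c_j$.

The function $e^{ihw_j}f(0,\tau)$ is in $\mathcal P$, so (4) gives $|\tilde{\mathbb E}e^{ihW_j}-\tilde{\mathbb E}e^{ihW'_j}|\le h^2$. Altogether,
$$
|e^{ihc_j}-e^{ihc'_j}|\le10h^2\mu^2+4h\omega .
$$
As $h|c_j-c'_j|\le2h\mu\le\pi$, the left side is at least $h|c_j-c'_j|/2$. Hence
$$
|c_j-c'_j|\le20h\mu^2+8\omega\le s+8\omega.
$$
Insert this into Step 2. ∎

### A.3 Proof of Theorem 2

Throughout, $n$ is large, uniformly in $\kappa$, $G$ and $Q$. For even $k$, the definition of $\Upsilon_{1/\kappa,S}$ gives
$$
\mathbb EX_j^k\le k!\,S^kk^{-\kappa k}\le(Sk^{1-\kappa})^k,\qquad\text{so}\qquad\mu(G)\le4DSm^{1-\kappa}.\tag{5}
$$
Since $h\le\min(a,r_0,1)$ and $d\le D$, condition (2) holds. So $G$ is regular.

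On $\mathcal T$, we have $\|t\|_\infty\le4/m<\nu$ and $|\Phi_G(t)-1|\le\|t\|\mu(G)\le1/2$. Hence both factors in the denominator of $R[\Phi_Y]$ have modulus at least $b/2$. Moreover $R[\Phi_Y]=R[\Phi_G]$, because the two blocks of noise are independent.

By Chebyshev's inequality and a union bound, $|\tilde\phi_n-\Phi_Y|\le2n^{-1/3}$ on $\mathcal T$, outside an event of probability at most $(8m+1)^Dn^{-1/3}$. Outside this event, $|R[\tilde\phi_n]-R[\Phi_G]|\le n^{-1/4}$ on $\mathcal T$, so $G$ is a candidate. Therefore
$$
\mu(\widehat G)\le\mu(G)+1,\qquad |R[\Phi_{\widehat G}]-R[\Phi_G]|\le2n^{-1/4}\le m^{-10m}\ \text{ on }\mathcal T.
$$
Proposition 1 applies with $\mu=C_1m^{1-\kappa}$, where $C_1$ depends only on $D$, $S$ and $\mathcal K$. For this choice, $s\le C_2s_{n,\kappa}\le1$.

On the exceptional event, the loss is at most $\operatorname{diam}\mathcal K$, since both sets meet $\mathcal K$. This contributes $o(s_{n,\kappa})$ to the risk. ∎

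### A.4 Proof of Proposition 2

As in Section A.3, $G$ satisfies (2) and (5). Take $\mu=C_1m^{1-\kappa}$ as there, and set
$$
F(w)=f(w,0)\prod_{j=1}^D\Big(\frac{\sin(hw_j)}{hw_j}\Big)^2=\int\psi(t)e^{it^\top w}\,dt .
$$
The function $\psi$ is supported in $\{\|t\|_\infty\le(4m+2)h\}\subset(-\nu,\nu)^D$. Since $f\le m^{9m}$, Plancherel's theorem gives $\|\psi\|_2\le m^{9m}h^{-D/2}\le n^{1/5}$. By the Cauchy–Schwarz inequality,
$$
\hat g(y)=\int\psi(t)e^{-it^\top y}\phi(t)\,dt
$$
is within $1$ of $\mathbb EF(X-y)$ for every $y$.

If $y\in\mathcal M_G\cap\mathcal K$, then $\mathbb EF(X-y)\ge m^4/2$, by (2) and Lemma 1(i). If $y\in\mathcal K$ and $d(y,\mathcal M_G)\ge s$, then $\mathbb EF(X-y)\le2$, by Lemma 1(ii). So the set $M(\phi)=\{y\in\mathcal K:|\hat g(y)|>3\}$ contains $\mathcal M_G\cap\mathcal K$ and lies within distance $s$ of $\mathcal M_G$. ∎

### A.5 Proof of Theorem 1

We begin with three facts, which also serve in Section A.6.

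*Le Cam's argument.* Consider two pairs $(G_0,Q_0)$ and $(G_1,Q_1)$ whose laws for $Y$ are within $1/(2n)$ in total variation. Suppose that some $x\in\mathcal M_{G_1}$ satisfies $d(x,\mathcal M_{G_0})\ge\gamma$ and $B(x,\gamma)\subset\mathcal K$. Then every estimator has risk at least $\gamma/4$ under one of the two pairs.

Indeed, every set $M$ satisfies $\ell_{\mathcal K}(\mathcal M_{G_0},M)+\ell_{\mathcal K}(\mathcal M_{G_1},M)\ge\gamma$. This is clear if $d(x,M)\ge\gamma$. Otherwise the points of $M$ nearest to $x$ lie in $\mathcal K$, and the triangle inequality applies. Now integrate against the minimum of the two laws of the sample, which has mass at least $1/2$.

*The noise.* Let $\zeta\sim\mathcal N(0,\sigma^2I_D)$, with $D\sigma^2<E$ and $e^{-D\sigma^2\nu^2/2}>b$. Let $J$ be an independent uniform sign. For all small $\eta\ge0$, the law of $\zeta+J\eta e_1$ is in $\mathcal Q$.

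*Bounded signals.* If $\|X\|_1\le S/e$ almost surely, then $\Phi_G\in\Upsilon_{1/\kappa,S}$ for every $\kappa\le1$. This follows from $|x^i|/i!\le\|x\|_1^{|i|}/|i|!$ and $k!\ge(k/e)^k$.

Now let $v_n=\eta_ne_1+n^{-2}e_D$, and let $G_n$ be the law of $Jv_n$. Put $\mathcal H=\{1\}\cup\{\Phi_{G_n}:n\ge1\}$. The function $\Phi_{G_n}(z)=\cos(\eta_nz_1+n^{-2}z_D)$ is nonconstant in each block when the other block is fixed, so it satisfies (Adep). So does the constant $1$. Moreover $\Phi_{G_n}\to1$ locally uniformly, so $\mathcal H$ is compact in $L^2$ of every cube. Thus $\mathcal H$ is admissible.

The laws $\delta_0$ and $G_n$ are centered, and their atoms have mass at least $1/2$. For large $n$, both belong to $St_{\mathcal K}(a,d,r_0)\cap\mathcal L(\kappa,S,\mathcal H)$.

Compare the signal $0$ under the noise $\zeta+J\eta_ne_1$ with the signal $Jv_n$ under the noise $\zeta$. Given $J$, the two observations are Gaussian with covariance $\sigma^2I_D$, and their means are at distance $n^{-2}$. Their laws are therefore within $n^{-2}/\sigma\le1/(2n)$ in total variation. Apply Le Cam's argument with $x=v_n$ and $\gamma=\eta_n$. ∎

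### A.6 Proof of Theorem 3

Let $\Theta$ be uniform on $[0,\pi]$, and let $\Theta_k$ be uniform on $\{(2j-1)\pi/(2k):1\le j\le k\}$. Put $Z=\cos\Theta$ and $Z_k=\cos\Theta_k$. For $0<l<2k$, we have $\mathbb E\cos(l\Theta)=\mathbb E\cos(l\Theta_k)=0$. So $Z$ and $Z_k$ have the same moments up to order $2k-1$.

Let $v=e_1+e_D$ and $\eta=\omega(k^{-2})/4$. Define three centered laws:

- $G_0$ is the law of $Zv$;
- $G_1$ is the equal mixture of the laws of $Zv+\eta e_1$ and $Z_kv-\eta e_1$;
- $G_2$ is the law of $Z_kv$.

**They belong to $\mathcal G(1,\omega)$.** For large $n$, they are supported in $\{\|x\|_1\le3\}$, which gives the condition on $\Upsilon_{1,S}$. For $r\le1$, each of $\Theta$ and $\Theta_k$ gives mass at least $r/(2\pi)$ to the $r/2$-neighbourhood of any point of its support. So the three laws are in $St_{\mathcal K}(a,d,r_0)$.

For $G_0$ and $G_2$, (Aexp) holds with $p=q$ the upper endpoint of the support. For $G_1$, take $p=q=v+\eta e_1$. Only the first implication of (Aexp), at the points $x=tv-\eta e_1$, is not immediate. At these points, $1-t\ge1-\cos(\pi/(2k))\ge k^{-2}$. So $p_D-x_D=1-t\le r$ forces $r\ge k^{-2}$, and then
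$$
\|x^{(1)}-p^{(1)}\|\le r+2\eta\le\omega(r).
$$

**They are hard to distinguish.** Expand the densities of $Zv+\zeta$ and $Z_kv+\zeta$, relative to that of $\zeta$, in Hermite polynomials. The terms of degree less than $2k$ coincide. The Hermite polynomial of degree $j$ has Gaussian $L^1$ norm at most $\sqrt{j!}$. So the total variation distance is at most
$$
\sum_{j\ge2k}\frac{(\sqrt2/\sigma)^j}{\sqrt{j!}}\le(C/k)^k=n^{-2+o(1)}.
$$
By conditioning on $J$, the same bound holds between $G_0$ under the noise $\zeta+J\eta e_1$ and $G_1$ under the noise $\zeta$.

Since $k$ is even, $0\in\mathcal M_{G_0}$ is at distance $\sqrt2\sin(\pi/(2k))\ge1/k$ from $\mathcal M_{G_2}$. The point $v+\eta e_1\in\mathcal M_{G_1}$ is at distance at least $\eta$ from $\mathcal M_{G_0}$. Apply Le Cam's argument to each pair. ∎

### A.7 Proof of Proposition 3

Alexandrov's theorem states that a convex function on $\mathbb R^D$ has a second-order Taylor expansion at almost every point [EG92, §6.4]. Apply it to $\chi(u)=\max_{x\in M}u^\top x$. By homogeneity, the expansion exists at almost every unit vector $u$.

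At such a point, a maximizer $p\in M$ of $u^\top x$ is the gradient of $\chi$. Since $\chi$ is also Lipschitz, there is $L>0$ such that
$$
\chi(u+w)\le(u+w)^\top p+\tfrac L2\|w\|^2\qquad\text{for all }w.
$$
For $x\in M$, the left side is at least $(u+w)^\top x$. The choice $w=(x-p)/L$ gives $\|x-p\|^2\le2L\,u^\top(p-x)$. Finally, for a uniform rotation $O$, both $O^{-1}e_1$ and $O^{-1}e_D$ are uniform on the sphere. ∎
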